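# A short pathwise proof of Turner's theorem on Markov processes near a saddle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Turner described how a Markov process with small noise, started on the stable manifold of a planar saddle, passes the saddle and leaves along the unstable manifold. We derive her theorem, for jump processes and diffusions together, from one deterministic Gronwall estimate that covers the whole passage. The proof needs no linearization theorem and never restarts the process.

## 1. The theorem

Let $b(x)=Bx+\tau(x)$ on $\mathbb R^2$, where $B=\operatorname{diag}(-\mu,\lambda)$ with $\lambda,\mu>0$, and $\tau\in C^2$ satisfies $\tau(0)=0$ and $\nabla\tau(0)=0$. Let $\phi_t$ be the flow of $b$. Fix $x_0\neq0$ with $x_t:=\phi_t(x_0)\to0$, and fix nonzero points $x^\pm$ with $\phi_{-t}(x^\pm)\to0$. Section 3 shows that, as $t\to\infty$,
$$e^{\mu t}x_t\to\bar x_0e_1,\qquad e^{\lambda t}\phi_{-t}(x^\pm)\to\bar x^\pm e_2,\qquad e^{-\lambda t}\nabla\phi_t(x_s)\to e_2D_s,$$
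for nonzero numbers $\bar x_0,\bar x^\pm$ and row vectors $D_s$. We take $x^\pm$ on opposite branches of the unstable manifold, meaning that $\bar x^-<0<\bar x^+$. Let $\Gamma$ be the compact set consisting of $0$, the forward orbit of $x_0$ and the backward orbits of $x^\pm$.

Let $U$ be an open set containing the forward orbit of $x_0$. The processes $X^N$ start at $x_0$ and are of one of two types.

**(J)** $X^N$ is a pure jump Markov process with Lévy kernel $\nu^N(x,dy)$ and drift $b^N(x)=\int y\,\nu^N(x,dy)$. For some $\xi_0>0$,
$$N^{-1}\int e^{N\xi\cdot y}\,\nu^N(x,dy)\to m(x,\xi)$$
uniformly over states $x\in U$ and $|\xi|\le\xi_0$. Here $m$ is the Laplace transform of a kernel and is bounded on this range, and $a(x)=\nabla_\xi^2m(x,0)$ is continuous.

**(D)** $X^N$ solves $dX=b^N(X)\,dt+\sigma^N(X)\,d\beta$, with Lipschitz coefficients and $\beta$ a Brownian motion. Moreover $N^{1/2}\sigma^N\to\sigma$ uniformly on $U$, with $\sigma$ bounded. We put $a=\sigma\sigma^*$.

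In both cases we assume that $N^{1/2}(b^N-b)\to0$ uniformly over states in $U$.

We may assume that $\tau$ has compact support: multiply it by a cutoff equal to $1$ on an open ball containing $\Gamma$, and intersect $U$ with that ball. The hypotheses say nothing about $X^N$ after its exit time $\zeta$ from $U$, so we let it follow the flow from then on. Turner instead stops the process, which tacitly requires $\Gamma\subset U$. By part (iv) below, the convention then makes no difference.

Put
$$\varepsilon=N^{-1/2},\qquad T=\frac1\lambda\log\frac1\varepsilon,\qquad \sigma_\infty^2=\int_0^\infty e^{-2\lambda s}D_s\,a(x_s)D_s^*\,ds .$$

**Theorem 1** (Turner [10, Theorems 5.3 and 6.2]). *The processes $X^N$ can be realized on one probability space, together with $Z\sim\mathcal N(0,\sigma_\infty^2)$, so that the following hold.*

*(i) For each $t_0$, $\ \sup_{t\le t_0}N^{1/2}|X^N_t-x_t|$ is bounded in probability.*

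*(ii) If $\sigma_\infty\ne0$, then*
$$X_t^N=\bar x_0e^{-\mu t}(e_1+\eta_1)+N^{-1/2}Ze^{\lambda t}(e_2+\eta_2),$$
*where $\sup_{R\le t\le T-R}|\eta_i(N,t)|\to0$ in probability as $R,N\to\infty$.*

*(iii) On $\{\pm Z>0\}$ put $X_\infty=x^\pm$ and $S_N=T+\lambda^{-1}\log(\bar x^\pm/Z)$. On $\{Z=0\}$ put $X_\infty=0$ and $S_N=T$. Then $X^N_{S_N-s}\to\phi_{-s}(X_\infty)$ in probability, uniformly on compact sets of $s\ge0$.*

*(iv) If $\Gamma\subset U$, then $\mathbb P(\zeta>S_N)\to1$.*

**Corollary 2** (Turner [10, Theorems 7.1 and 7.3]). *Suppose $\sigma_\infty\neq0$, and put*
$$t_N=\frac{\log N}{2(\lambda+\mu)},\qquad \rho_N=N^{-\mu/(2(\lambda+\mu))},\qquad Y=|\bar x_0|^{\lambda/(\lambda+\mu)}|Z|^{\mu/(\lambda+\mu)}.$$

*(a) Let $0<\theta<\pi/2$, and suppose that $x_t$ stays in the cone $\{|y_2|<|y_1|\tan\theta\}$. Let $H$ be the first time $X^N$ leaves this cone. Then, in probability,*
$$H-t_N\to c_\theta:=\frac1{\lambda+\mu}\log\Big|\frac{\bar x_0\tan\theta}{Z}\Big|,\qquad \rho_N^{-1}|X^N_H|\to\sec\theta\,(\tan\theta)^{-\mu/(\lambda+\mu)}\,Y.$$

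*(b) In probability,*
$$\rho_N^{-1}\inf_{t\le S_N}|X_t^N|\to(\mu/\lambda)^{\lambda/(2(\lambda+\mu))}(1+\lambda/\mu)^{1/2}\,Y.$$

## 2. Earlier proofs, and what is new

To my knowledge, Turner's is the only proof of the full statement. She analyses the deterministic passage using Hartman's $C^1$ linearization theorem, including Hölder continuity of the derivatives of the conjugacy. She applies the diffusion approximation up to a time $t_0$ and restarts the flow there. She then compares the process with the restarted flow over three time regimes, and finishes with five successive limits.

There are related results in other settings.

- Kingman [9] treated the OK Corral model, whose drift is linear. Kifer [8] and Day [7] studied the exit of a diffusion from a neighbourhood of a saddle.
- The simplest argument I know for a nonlinear saddle is Bakhtin's [3]. It gives the exit time and exit point for additive Brownian noise in $\mathbb R^d$. He follows the linearized process until its deviation from $x_t$ reaches a small level $\delta$, and restarts there. He then follows the unstable curve using the Hadamard–Perron graph transform, and lets $\delta\to0$. His theorem does not cover jumps, state-dependent noise or part (ii).
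- Bakhtin [4] and Almada Monter and Bakhtin [1] obtain finer exit laws for diffusions, using smooth linearization and normal forms. We do not recover those finer laws.
- Escape from a boundary equilibrium is treated in [2, 5, 6], also by two-stage arguments.

The new step is to replace these stages by one explicit approximation. Let $W:[0,\infty)\to\mathbb R^2$ be any càdlàg path with $W_0=0$ and
$$\|W\|:=\sup_{t\ge0}e^{-\lambda t/2}|W_t|<\infty .$$
Let $X$ and $\gamma$ solve
$$X_t=x_0+\int_0^tb(X_s)\,ds+\varepsilon W_t,\qquad \gamma_t=\int_0^t\nabla b(x_s)\gamma_s\,ds+W_t. \tag{1}$$
Lemma 5 shows that $e^{-\lambda t}\gamma_t\to\mathcal Z(W)e_2$ for a linear functional $\mathcal Z$. Parametrize the unstable manifold by
$$u(0)=0,\qquad u(\bar x^\pm e^{\lambda t})=\phi_t(x^\pm)\quad(t\in\mathbb R),$$
and write
$$p_t=\varepsilon e^{\lambda t}=e^{\lambda(t-T)}.$$

**Theorem 3** (new). *Fix $L,c\ge0$. With $z=\mathcal Z(W)$, put*
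$$v_t=x_t+\varepsilon\gamma_t+u(zp_t)-zp_te_2 .$$
*Then, uniformly over all paths with $\|W\|\le L$,*
$$\sup_{0\le t\le T+c}\frac{|X_t-v_t|}{p_t}\to0\qquad\text{as }\varepsilon\to0 .$$

The deviation $X_t-x_t$ looks like $\varepsilon\gamma_t$ at early times and like $u(zp_t)$ at late times. We add the two and subtract their common part $zp_te_2$. This is the classical recipe for a composite expansion [11]. It works well here for two reasons: the noise cancels exactly in $X-v$, and after division by $p_t$ the Gronwall factor stays bounded up to time $T+c$.

Beyond calculus, we use only Gronwall's and Doob's inequalities, Itô's formula, Lévy's continuity theorem and Skorokhod's representation. The two lemmas of Section 3 are classical in nature, and we prove them in full. The second is a deterministic form of the linear estimate in [3, Section 3].

## 3. Two elementary lemmas

Matrices carry the operator norm, so $|e^{Bt}|=e^{\lambda t}$ for $t\ge0$. Let $K$ be a Lipschitz constant for $\nabla\tau$. Then $|\nabla\tau(x)|\le K|x|$, and integrating $\nabla\tau$ along segments gives
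$$\begin{aligned}
|\tau(x)-\tau(w)|&\le K\max(|x|,|w|)\,|x-w|,\\
|\tau(x+w)-\tau(x)-\nabla\tau(x)w|&\le K|w|^2,\\
|\tau(x+w)-\tau(x)-\tau(w)|&\le K|x|\,|w|.
\end{aligned}\tag{2}$$

**Lemma 4.** *The limits $\bar x_0$ and $\bar x^\pm$ exist and are nonzero. The map $u$ is continuous, and $|u(z)-ze_2|\le Cz^2$ for $z$ in any bounded set.*

*Proof.* Write $x_t=(y_1,y_2)$ and fix $k>0$. The function $y_2^2-ky_1^2$ tends to $0$. Its derivative $2\lambda y_2^2+2k\mu y_1^2+O(|x_t|^3)$ is eventually positive, so the function is eventually negative. As $k$ is arbitrary, $y_2/y_1\to0$. Hence
$$\frac d{dt}\log|e^{\mu t}y_1|=\frac{\tau_1(x_t)}{y_1}=O(|y_1|).$$
The right side tends to $0$, so $y_1$ decays exponentially. The right side is therefore integrable, and $e^{\mu t}y_1$ has a finite nonzero limit $\bar x_0$. Reversing time and exchanging the coordinates gives $\bar x^\pm$.

It follows that $u$ is continuous and that $u(z)/z\to e_2$ as $z\to0$. The curve $t\mapsto u(ze^{\lambda t})$ is an orbit of $b$, so variation of constants from time $-\infty$ gives
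$$u(z)=ze_2+\int_0^\infty e^{Bs}\,\tau\big(u(ze^{-\lambda s})\big)\,ds .$$
For bounded $z$ the integrand is $O(z^2e^{-\lambda s})$. ∎

**Lemma 5.** *The limits $D_s$ exist. The row vectors $\ell_s=e^{-\lambda s}D_s$ satisfy $|\ell_s|\le Ce^{-\lambda s}$ and $\dot\ell_s=-\ell_s\nabla b(x_s)$. Put*
$$\mathcal Z(W)=\int_0^\infty\ell_s\nabla b(x_s)W_s\,ds .$$
*Then $|\mathcal Z(W)|\le C\|W\|$, and there is a bounded function $\kappa(t)\downarrow0$, independent of $W$, such that*
$$|e^{-\lambda t}\gamma_t-\mathcal Z(W)e_2|\le\kappa(t)\|W\| .$$

*Proof.* The propagator of $\dot y=\nabla b(x_t)y$ is $\Phi(t,s)=\nabla\phi_{t-s}(x_s)$. With $A=B-\lambda I$, the matrix $\Psi_t=e^{-\lambda(t-s)}\Phi(t,s)$ satisfies
$$\Psi_t=e^{A(t-s)}+\int_s^te^{A(t-r)}\nabla\tau(x_r)\Psi_r\,dr .$$
Here $|e^{At}|\le1$ and $e^{At}\to e_2e_2^*$, and $|\nabla\tau(x_r)|$ is integrable by Lemma 4. By Gronwall's inequality, $\Psi_t$ is bounded uniformly in $t\ge s\ge0$. By dominated convergence, it tends to a matrix of the form $e_2D_s$. Thus
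$$|e^{-\lambda t}\Phi(t,s)|\le Ce^{-\lambda s},\qquad e^{-\lambda t}\Phi(t,s)\to e_2\ell_s .$$
The bounds on $\ell_s$ and $\mathcal Z$ follow. From $\Phi(t,0)=\Phi(t,s)\Phi(s,0)$ we get $\ell_s=\ell_0\Phi(s,0)^{-1}$, which gives the formula for $\dot\ell_s$.

Variation of constants for $\gamma-W$ gives
$$\gamma_t=W_t+\int_0^t\Phi(t,s)\nabla b(x_s)W_s\,ds.$$
So $|e^{-\lambda t}\gamma_t-\mathcal Z(W)e_2|$ is at most $\|W\|$ times
$$e^{-\lambda t/2}+C\int_0^\infty\big|\mathbf 1_{s\le t}\,e^{-\lambda t}\Phi(t,s)-e_2\ell_s\big|\,e^{\lambda s/2}\,ds .$$
This is bounded, and tends to $0$ by dominated convergence. Let $\kappa(t)$ be its supremum over $[t,\infty)$. ∎

## 4. Proof of Theorem 3

We work on $[0,T+c]$, where $p_t\le e^{\lambda c}$ and $\int p_t\,dt\le e^{\lambda c}/\lambda$. Constants $C$ may depend on $L$ and $c$, but not on $\varepsilon$ or $W$. Dropping the time index, put
$$g=\varepsilon\gamma,\qquad h=u(zp),\qquad w=v-x=g+h-zpe_2 .$$
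Lemmas 4 and 5 give
$$|g|,|h|,|w|\le Cp,\qquad |w-g|\le Cp^2,\qquad |w-h|\le Cp\kappa. \tag{3}$$

The term $\varepsilon W$ cancels in $\Delta=X-v$, so $\Delta$ is absolutely continuous. Both $x$ and $h$ solve $\dot y=b(y)$, and $zpe_2$ solves $\dot y=By$. Hence
$$\dot\Delta=B\Delta+\tau(X)-\tau(v)+r,\qquad r:=\tau(x+w)-\tau(x)-\nabla\tau(x)g-\tau(h). \tag{4}$$
Also $|\Delta_0|=|w_0-g_0|\le C\varepsilon^2$.

Group the terms of $r$ in two ways, and apply (2) and (3):
$$\begin{aligned}
r&=[\tau(x+w)-\tau(x)-\nabla\tau(x)w]+\nabla\tau(x)(w-g)-\tau(h), &\text{so }\ |r|&\le Cp^2;\\
r&=[\tau(x+w)-\tau(x)-\tau(w)]-\nabla\tau(x)g+[\tau(w)-\tau(h)], &\text{so }\ |r|&\le Cp\,(|x|+p\kappa).
\end{aligned}$$
Using the first bound before time $T/2$ and the second after it, we obtain
$$\frac{|\Delta_0|}{p_0}+\int_0^{T+c}\frac{|r_s|}{p_s}\,ds\le C\big(\varepsilon^{1/2}+e^{-\mu T/2}+\kappa(T/2)\big)=:\delta(\varepsilon),$$
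and $\delta(\varepsilon)\to0$ as $\varepsilon\to0$.

Let $f=|\Delta|/p$. Since $|e^{B(t-s)}|=p_t/p_s$, variation of constants in (4) and the first line of (2) give
$$f_t\le\delta(\varepsilon)+K\int_0^t\big(|v_s|+p_sf_s\big)f_s\,ds .$$
Up to the first time $f$ reaches $1$, Gronwall's inequality yields
$$f_t\le\delta(\varepsilon)\exp\Big(K\int_0^{T+c}(|v_s|+p_s)\,ds\Big)\le C\delta(\varepsilon),$$
because $|v|\le|x|+Cp$. The function $f$ is continuous, so for small $\varepsilon$ it never reaches $1$. The bound therefore holds on all of $[0,T+c]$. ∎

## 5. Proof of Theorem 1

Define $W^N$ by requiring that $X=X^N$ and $W=W^N$ satisfy (1), and put $Z_N=\mathcal Z(W^N)$. We need two probabilistic facts: $\|W^N\|$ is bounded in probability, and $Z_N$ is asymptotically Gaussian. Throughout, $N$ is large.

### The noise is bounded in probability

Put $a^N(x)=N\int yy^*\,\nu^N(x,dy)$ in case (J), and $a^N=N\sigma^N(\sigma^N)^*$ in case (D). The function $a$ is bounded and continuous on $U$, and, uniformly over states in $U$,
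$$a^N\to a,\qquad\text{and in case (J)}\quad N^2\int|y|^3\,\nu^N(x,dy)\le C. \tag{5}$$
In case (D) this is immediate. In case (J) the Laplace transforms in the hypothesis are uniformly bounded for $|\xi|\le\xi_0$, so the underlying measures have a uniformly bounded exponential moment. This bounds their second and third absolute moments, and also the third derivatives of the transforms near $\xi=0$. By Taylor's formula, uniform convergence of the transforms then implies uniform convergence of their Hessians at $0$.

We have
$$W^N_t=M_t+\int_0^{t\wedge\zeta}N^{1/2}(b^N-b)(X^N_s)\,ds,$$
where $M$ is a martingale with $d\langle M\rangle_s=\alpha_s\,ds$ and $\alpha_s=a^N(X^N_s)\mathbf 1_{s<\zeta}$. By the hypothesis on $b^N$, $\|W^N-M\|\to0$ uniformly. Since $\alpha$ is bounded, Doob's inequality gives
$$\mathbb E\|M\|^2\le\sum_{n\ge1}e^{-\lambda(n-1)}\,\mathbb E\sup_{t\le n}|M_t|^2\le C\sum_{n\ge1}ne^{-\lambda n}. \tag{6}$$
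So $\|W^N\|$ and $Z_N$ are bounded in probability.

By Theorem 3 and Lemma 5, for each $c\ge0$ there are random variables $\delta_N\to0$ in probability such that
$$\big|X_t^N-x_t-u(Z_Np_t)\big|\le p_t\big(\kappa(t)\|W^N\|+\delta_N\big),\qquad0\le t\le T+c. \tag{7}$$
Since $|u(z)|\le C|z|$ for bounded $z$, this proves **(i)**.

### The Gaussian limit

We use the standard characteristic function argument for martingales. Put
$$G_t=\int_0^t\ell_s\,dM_s,\qquad V_t=\int_0^t\ell_s\,a(x_s)\ell_s^*\,ds .$$
Then $V_\infty=\sigma_\infty^2$. Integration by parts gives $\mathcal Z(M)=-\int_0^\infty\dot\ell_sM_s\,ds=G_\infty$, so $Z_N-G_\infty\to0$.

Fix $\xi\in\mathbb R$. By Itô's formula, the bounded process $F_t=\exp(i\xi G_t+\xi^2V_t/2)$ has drift
$$F_s\Big(\tfrac12\xi^2\,\ell_s\big(a(x_s)-\alpha_s\big)\ell_s^*+J_s\Big).$$
In case (D), $J_s=0$. In case (J), $J_s$ is the third-order Taylor remainder from the jumps. A jump $y$ of $X^N$ moves $G$ by $N^{1/2}\ell_sy$, so $|J_s|\le CN^{-1/2}|\xi\ell_s|^3$ by (5). Taking expectations,
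$$\big|e^{\xi^2\sigma_\infty^2/2}\,\mathbb Ee^{i\xi G_\infty}-1\big|\le C_\xi\int_0^\infty e^{-2\lambda s}\big(\mathbb E|\alpha_s-a(x_s)|+N^{-1/2}\big)\,ds .$$
For fixed $s$, part (i) gives $\mathbb P(\zeta>s)\to1$, and then (5) gives $\alpha_s\to a(x_s)$ in probability. So the right side tends to $0$ by dominated convergence. Hence $Z_N\Rightarrow\mathcal N(0,\sigma_\infty^2)$.

By Skorokhod's representation, realize $Z_N\to Z$ almost surely, and sample $X^N$ from its conditional law given $Z_N$. The rest of the proof works on any space where $Z_N\to Z$ in probability.

### Proof of (ii)

Take
$$\eta_1=\frac{e^{\mu t}x_t}{\bar x_0}-e_1,\qquad \eta_2=\frac{X^N_t-x_t}{Zp_t}-e_2 .$$
Lemma 4 gives $\sup_{t\ge R}|\eta_1|\to0$. On $\{\|W^N\|\le L\}$ and for $R\le t\le T-R$, (7) and Lemma 4 give
$$|Z|\,|\eta_2|\le L\kappa(R)+\delta_N+C_Le^{-\lambda R}+|Z_N-Z| .$$
The right side tends to $0$ in probability as $R,N\to\infty$. Since $Z\ne0$ almost surely and $L$ is arbitrary, (ii) follows.

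### Proof of (iii) and (iv)

Splitting at $T/2$ shows that $\sup_{t\le T+c}p_t\kappa(t)\to0$. So (7) and the continuity of $u$ give, for every $c$,
$$\sup_{t\le T+c}\big|X^N_t-x_t-u(Zp_t)\big|\to0\quad\text{in probability}.$$
The random variable $S_N-T$ is finite and does not depend on $N$, so the same holds for the supremum over $t\le S_N$.

At $t=S_N-s$ we have $u(Zp_t)=\phi_{-s}(X_\infty)$, while $x_t\to0$ uniformly for bounded $s$. This proves (iii).

For $t\le S_N$, both $x_t$ and $u(Zp_t)$ lie in $\Gamma$. The first tends to $0$ uniformly for $t\ge T/2$, and the second uniformly for $t\le T/2$. Hence $\sup_{t\le S_N}\operatorname{dist}(X^N_t,\Gamma)\to0$ in probability, which proves (iv). ∎

## 6. Proof of Corollary 2

Put $Q_s=(\bar x_0e^{-\mu s},Ze^{\lambda s})$. Since $e^{-\mu t_N}=p_{t_N}=\rho_N$, part (ii) gives
$$\sup_{R\le t\le T-R}\frac{|\rho_N^{-1}X^N_t-Q_{t-t_N}|}{|Q_{t-t_N}|}\to0\quad\text{in probability as }R,N\to\infty. \tag{8}$$
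Both $t_N$ and $T-t_N$ tend to infinity. Below we let $N\to\infty$ and then $R\to\infty$.

(a) By (i), $\mathbb P(H\le R)\to0$. The angle between $Q_s$ and the horizontal axis is strictly increasing in $s$, and equals $\theta$ at $s=c_\theta$. By (8), the angles of $X^N_t$ and $Q_{t-t_N}$ are uniformly close on $[R,T-R]$. Hence $H-t_N\to c_\theta$. By (8) again,
$$\rho_N^{-1}|X_H^N|\to|Q_{c_\theta}|=|\bar x_0|e^{-\mu c_\theta}\sec\theta=\sec\theta\,(\tan\theta)^{-\mu/(\lambda+\mu)}\,Y .$$

(b) By (i) and (iii), $|X^N_t|$ is bounded away from $0$ in probability on $[0,R]\cup[T-R,S_N]$, whereas $\rho_N\to0$. So (8) shows that $\rho_N^{-1}\inf_{t\le S_N}|X^N_t|\to\min_s|Q_s|$. The minimum occurs where $\mu Q_{s,1}^2=\lambda Q_{s,2}^2$, that is, at $s=c_\theta$ with $\tan^2\theta=\mu/\lambda$. Substituting this $\theta$ in the formula for $|Q_{c_\theta}|$ gives the stated constant. ∎

## 7. Two remarks

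**Turner's coupling.** Turner works on a space where $N^{1/2}(X^N_t-x_t)$ converges almost surely for each integer $t$. In our notation, her Gaussian variable is
$$Z_\infty=\lim_{t\to\infty}\lim_{N\to\infty}N^{1/2}\ell_t(X^N_t-x_t).$$
By Theorem 3 and the identity $d(\ell\gamma)=\ell\,dW$, the expression under the limits differs from $G_t$ by a term that tends to $0$ in probability as $N\to\infty$. Also $\mathbb E|G_\infty-G_t|^2\le Ce^{-2\lambda t}$. So $Z_N\to Z_\infty$ in probability, and our proof applies on her space with $Z=Z_\infty$.

**The restart estimate.** Turner's comparison with the restarted flow [10, Theorem 5.1] is not needed above. It follows from Theorem 3, with any horizon $T+c$ in place of her hitting time. For $t\ge t_0$, the path $\phi_{t-t_0}(X^N_{t_0})$ is the solution of (1) driven by $W'=W^N_{\cdot\wedge t_0}$. We have $\|W'\|\le\|W^N\|$, and the argument for (6) shows that $\|W^N-W'\|\to0$ in probability as $t_0\to\infty$, uniformly in large $N$.

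The map $u$ is locally Lipschitz, because $\lambda zu'(z)=b(u(z))$. So on $\{\|W^N\|\le L\}$ the two approximations given by Theorem 3 differ by at most $Cp_t\|W^N-W'\|$. Hence
$$\sup_{t_0\le t\le T+c}N^{1/2}e^{-\lambda t}\big|X^N_t-\phi_{t-t_0}(X^N_{t_0})\big|\to0$$
in probability, as $N\to\infty$ and then $t_0\to\infty$.
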